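\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand\bss{{\boldsymbol s}}
\newcommand\bst{{\boldsymbol t}}
\newcommand\bsu{{\boldsymbol u}}
\newcommand\bsv{{\boldsymbol v}}
\newcommand\bsx{{\boldsymbol x}}
\newcommand\BC{{\mathbb C}}
\newcommand\BQ{{\mathbb Q}}
\newcommand\BZ{{\mathbb Z}}
\newcommand\CM{{\mathcal M}}
\newcommand\fb{{\mathfrak b}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fq{{\mathfrak q}}
\newcommand\fv{{\mathfrak v}}
\newcommand\codim{\operatorname{codim}}
\newcommand\Coker{\operatorname{Coker}}
\newcommand\depth{\operatorname{depth}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\hh{\operatorname{H}}
\newcommand\height{\operatorname{height}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\length{\operatorname{length}}
\newcommand\rank{\operatorname{rank}}
\newcommand\Spec{\operatorname{Spec}}
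\newcommand\Tor{\operatorname{Tor}}
\newcommand\lra{\longrightarrow}
\newcommand\lotimes{\otimes^{\mathbf L}}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Theorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{remark}
\newtheorem*{Notes}{Notes}
\newtheorem{chunk}[theorem]{}

\numberwithin{equation}{theorem}

\begin{document}

\title[Flatness over hypersurfaces]{Detecting flatness over hypersurface bases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $Y$ be a normal variety with hypersurface singularities, $X\to Y$ a
morphism essentially of finite type, and $\mathcal F$ a coherent sheaf on $X$.
Assume that no singular point of $Y$ has codimension $5,9,13,\dots$ (in
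positive characteristic, $5,7,9,\dots$). It is proved that $\mathcal F$ is flat
over $Y$ as soon as its $d$th external tensor power over $Y$ has no
$\mathcal O_Y$-torsion, for one integer $d\ge\dim Y$. The same holds for bases
that are smooth over $Y$. This extends a theorem of Avramov and Iyengar to
singular bases, with no increase in the exponent. The restriction on
codimensions disappears when one adds the sheaf of differentials of $Y$ as a
further factor. A criterion over complete intersections is also given.
\end{abstract}

\maketitle

\section*{Introduction}

Over a smooth base, a failure of flatness always shows up as torsion in a fiber
power, and the power needed depends only on the base. Many families that arise
in geometry have singular bases, so one would like to know how much smoothness
this phenomenon requires.

Write $M^{\otimes d}$ for the $d$th tensor power of a module $M$ over a
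noetherian ring $R$, and let $d\ge\dim R$. When $R$ is regular and $M$ is finite,
Auslander \cite{Au} and Lichtenbaum \cite{Li} proved that $M$ is projective if
$M^{\otimes d}$ is torsion-free. Vasconcelos \cite{Va} conjectured a parallel test
for the flatness of algebras essentially of finite type. After work over $\BC$
by Galligo and Kwieci\'nski \cite{GK} and by Adamus, Bierstone, and Milman
\cite{ABM}, such a test was established by Avramov and Iyengar \cite{AI} for all
rings $R$ that are essentially smooth over a field $K$.

Less is known over singular rings. Adamus and Seyedinejad \cite{AS} test
flatness over locally irreducible complex spaces by pulling the fiber power back
to a smooth space that dominates the base. Celikbas, Iyengar, Piepmeyer, and
Wiegand \cite{CIPW1} ask whether each local domain has some tensor power that
detects the freeness of finite modules.

We show that in the theorem of \cite{AI} the field $K$ can be replaced by a ring
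with hypersurface singularities, while the test stays exactly the same. A prime
ideal $\fq$ of $K$ is called \emph{singular} if $K_\fq$ is not regular.

\begin{Theorem}
Let $K$ be a noetherian normal ring that contains a field and whose local rings
are hypersurfaces. Assume that no singular prime of $K$ has height in
$\{5,9,13,\dots\}$ if $K\supseteq\BQ$, or in $\{5,7,9,\dots\}$ otherwise.

Let $K\to R$ be essentially smooth, let $R\to A$ be essentially of finite type,
and let $d\ge\dim R$ be a positive integer. A finite $A$-module $M$ is flat over
$R$ if and only if the $R$-module $M^{\otimes d}$ is torsion-free.
\end{Theorem}

The condition on heights is empty when $\dim K\le4$. In characteristic zero it
also holds for varieties with isolated singularities whose dimension is not
congruent to $1$ modulo $4$. Thus the theorem applies, for instance, to families
over Gorenstein terminal complex threefolds. Over these $\Tor$ need not be rigid,
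whereas rigidity of $\Tor$ is the first step of the arguments in \cite{Au,AI}.

At the excluded heights a slightly stronger test works. If $R$ is \emph{any}
normal domain with hypersurface singularities, essentially of finite type over a
perfect field $k$, and $d\ge\max\{2,\dim R\}$, then \emph{$M$ is flat if and only
if $\Omega_{R/k}\otimes_RM^{\otimes d}$ is torsion-free}; see
Corollary~\ref{cor:omega}. This and the Main Theorem are consequences of
Theorem~\ref{thm:flat}, which deals with all reduced locally complete
intersection rings containing a field. We have not been able to decide whether
the restriction on heights can simply be dropped from the Main Theorem.

The proof rests on three results, stated at the beginning of Sections
\ref{sec:summands}, \ref{sec:tor}, and \ref{sec:sign}. The first trades a
non-flat module for a sequence of mutually conjugate finite modules over a
complete local ring. The second says that positive depth of a tensor product
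forces Hochster's invariant $\theta$ to be non-positive, and that the higher
$\Tor$ modules vanish when it is zero. The third says that for conjugate factors
$\theta$ is non-negative. It relies on deep known theorems about isolated
singularities, and it is the source of the condition on heights. These results
are combined in Section~\ref{sec:flatness}.

In Section~\ref{sec:sharp} we show that the exponent is optimal, and that the
Main Theorem fails for a normal surface of embedding codimension two.

\section{Finite summands}
\label{sec:summands}

All rings are commutative, and local rings are noetherian. As in \cite{AI}, an
$R$-module is \emph{essentially of finite type} if it is a finite module over
some $R$-algebra essentially of finite type.

Let $(R,\fm,k)$ be a local ring. The depth of an $R$-module $N$ is the infimum of
the integers $i$ with $\Ext^i_R(k,N)\ne0$. It can be read off the Koszul homology
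of $N$ on generators of $\fm$; see \cite[2.4]{AI}. Hence it does not decrease when
$N$ is replaced by a direct summand or, if $N$ is a module over an $R$-algebra
$P$, by $N\otimes_PP'$ with $P'$ flat over $P$.

For a set $\bst$ of indeterminates, $R(\bst)$ denotes the localization of
$R[\bst]$ at $\fm R[\bst]$. This ring is noetherian, even when $\bst$ is infinite;
see \cite{GH}. If $\wh R\cong k[[\bsx]]/I$, then the completion of $R(\bst)$ is
$k(\bst)[[\bsx]]/Ik(\bst)[[\bsx]]$.

Given a local ring $S$, let $\CM(S)$ be the class of finite $S$-modules that have
finite projective dimension at every non-maximal prime. For a sequence
$M_1,M_2,\dots$ of $S$-modules set
\[
M_{[n]}=M_1\otimes_S\cdots\otimes_SM_n\,.
\]
We call the sequence \emph{symmetric} if it has the following properties:
\begin{enumerate}[\quad\rm(i)]
\item Each $M_n$ is in $\CM(S)$.
\item $\Tor_i^S(M_n,M_{[n-1]})$ has finite length for all $i\ge1$ and $n\ge2$.
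\item For each permutation $\sigma$ of the indices there is an automorphism of
$S$ that takes, by base change, $M_n$ to a module isomorphic to $M_{\sigma(n)}$
for every $n$.
\end{enumerate}
Note that (i) and (ii) imply that every $M_{[n]}$ is in $\CM(S)$.

\begin{theorem}
\label{thm:finite}
Let $R$ be a noetherian ring and $M$ an $R$-module essentially of finite type
that is not flat.

There exist a prime ideal $\fp$ of $R$, a set of indeterminates $\bst$, and a
symmetric sequence of non-free modules $M_1,M_2,\dots$ over the completion $S$ of
$R_\fp(\bst)$, such that
\[
\depth_SM_{[n]}\ge\depth_{R_\fp}(M^{\otimes n})_\fp\quad\text{for every }n\ge1\,.
\]
\end{theorem}

\begin{Notes}
In \cite{AI} one works throughout with modules essentially of finite type. We need
finite modules because the results quoted in Section~\ref{sec:sign} concern
Grothendieck groups. The price is that the factors are no longer equal, only
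conjugate. Having infinitely many of them makes up for this.
\end{Notes}

Let $(V,\fv,k)$ be a complete local ring. The completion $E_I$ of the free module
$V^{(I)}$ consists of the families $(a_i)_{i\in I}$ in $V$ that tend to zero,
meaning that each power of $\fv$ contains almost all the $a_i$. The module $E_I$
is flat, and $\fv E_I$ consists of those elements whose coordinates all lie in
$\fv$. Complete modules are understood to be separated.

\begin{lemma}
\label{lem:summand}
If $N$ is a $\fv$-adically complete $V$-module and $\Tor_1^V(k,N)$ has finite rank
over $k$, then $N\cong L\oplus E_J$ for some set $J$ and some finite $V$-module $L$
with no non-zero free direct summand.
\end{lemma}

\begin{proof}
Lifting a basis of $N/\fv N$ one gets a surjection $E_I\to N$ that is bijective
modulo $\fv$. Its kernel $Z$ is separated and has $Z/\fv Z\cong\Tor^V_1(k,N)$, so
it is finite; see \cite[8.4]{Ma}.

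Let $z_1,\dots,z_b$ generate $Z$, and let $c_i\in V^b$ be the vector of their $i$th
coordinates. Choose a finite set $I_0\subseteq I$ such that $\{c_i\}_{i\in I_0}$
generates $\sum_{i\in I}Vc_i$, and set $J=I\smallsetminus I_0$. For $j\in J$ write
$c_j=\sum_{i\in I_0}a_{ji}c_i$. The $c_j$ tend to zero, so by the Artin--Rees Lemma
this can be done in such a way that each family $(a_{ji})_{j\in J}$ tends to zero.

The matrix $(a_{ji})$ then defines a map $V^{I_0}\to E_J$. Its graph $\Gamma$ is a
finite submodule of $E_I$ that contains $Z$ and satisfies $E_I=\Gamma\oplus E_J$.
Thus $N\cong(\Gamma/Z)\oplus E_J$. It remains to absorb into $E_J$ a maximal free
summand of $\Gamma/Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\emph{\ref{thm:finite}}]
Let $A$ be an $R$-algebra essentially of finite type over which $M$ is finite.
Choose $\fq\in\Spec A$ minimal with the property that $M_\fq$ is not flat over
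$R$, and let $\fp$ be its contraction to $R$. The module $(M_\fq)^{\otimes n}$ is
a localization of the $A^{\otimes n}$-module $(M^{\otimes n})_\fp$, so its depth is
at least as large. We may therefore assume that $(R,\fp,k)$ and $(A,\fq)$ are local.

By the choice of $\fq$, the $R$-module $M[1/a]$ is flat for every $a\in\fp$, and
$\Tor^R_1(k,M)$ has finite length over $A$. The latter module is not zero, by the
local criterion for flatness \cite[22.3]{Ma}.

\medskip

\emph{Construction of the modules.}
Lift to $A$ a transcendence basis of $A/\fq$ over $k$. This gives a local
homomorphism $R'=R(\bsu)\to A$, with $\bsu$ a finite set, whose residue field
extension is finite. Hence
\[
\Tor_1^{R'}(k(\bsu),M)\cong\Tor_1^R(k,M)
\]
has finite non-zero rank over $k(\bsu)$. Write $A$ as a quotient of a local ring $P$
that is a localization of a polynomial ring in finitely many variables over $R'$.
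Let $G$ be a resolution of $M$ by finite free $P$-modules.

For the rest of the proof a hat denotes $\fp$-adic completion; set $V=\wh{R'}$. The
ring $\wh P$ is flat over $P$ and, by the local criterion, over $V$. So
$\wh G=G\otimes_P\wh P$ is a resolution of $\wh M$ by flat $V$-modules, and
$\Tor_1^V(k(\bsu),\wh M)$ is the vector space displayed above. By
Lemma~\ref{lem:summand}, the $V$-module $\wh M$ has a finite direct summand $L$ that
is not free.

Let $\bst$ be the disjoint union of copies $\bsu_1,\bsu_2,\dots$ of $\bsu$, and $S$
the completion of $R(\bst)$. Sending $\bsu$ to $\bsu_n$ defines flat local
homomorphisms $\iota_n\colon R'\to R(\bst)$ and $\wh\iota_n\colon V\to S$. Let $M_n$
be the base change of $L$ along $\wh\iota_n$. These modules are not free, and
permuting the sets $\bsu_n$ one sees that they satisfy (iii).

The ring $P$ is a localization of a polynomial ring over $R$, say in $s$ variables.
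For $a\in\fp$ the $P$-module $M[1/a]$ is flat over $R$, so its flat dimension over
$P$ is at most $s$. Therefore $\wh M[1/a]=M[1/a]\otimes_P\wh P$ has flat dimension
at most $s$ over $V$, and so does its direct summand $L[1/a]$. This proves (i).

\medskip

\emph{Comparison of tensor products.}
Let $F$ be a minimal free resolution of $L$ over $V$. The inclusion $L\to\wh M$ lifts
to a morphism $F\to\wh G$. Finite $V$-modules are Matlis duals, so
$\Ext^1_V(H,N)=0$ when $H$ is flat and $N$ is finite. It follows that the
projection $\wh M\to L$ lifts to a morphism $\wh G\to F$. The composite $F\to F$ is
bijective, by minimality, so $F$ is a direct summand of the complex $\wh G$.

Let $F_{[n]}$ be the tensor product over $S$ of the base changes of $F$ along
$\wh\iota_1,\dots,\wh\iota_n$. Define $G_{[n]}$ and $P_{[n]}$ in the same way over
$R(\bst)$, by using $\iota_1,\dots,\iota_n$. The ring $P_{[n]}$ is noetherian. It is
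flat over $P^{\otimes n}$, because $R(\bst)$ is a localization of a polynomial ring
over $(R')^{\otimes n}$, and one has
$G_{[n]}=G^{\otimes n}\otimes_{P^{\otimes n}}P_{[n]}$. Here tensor powers are taken
over $R$.

The complexes $F/\fp^jF$ are direct summands of $G/\fp^jG$, compatibly in $j$.
Forming tensor products and passing to the limit, we find that $F_{[n]}$ is a direct
summand of $\wh{G_{[n]}}=G^{\otimes n}\otimes_{P^{\otimes n}}\wh{P_{[n]}}$.
Consequently, for every $i$,
\[
\hh_i(F_{[n]})\quad\text{is a direct summand of}\quad
\hh_i(G^{\otimes n})\otimes_{P^{\otimes n}}\wh{P_{[n]}}\,.
\]
As $\fp$ generates the maximal ideal of $S$, the case $i=0$ yields the inequality of
depths.

For $a\in\fp$ the complex $G[1/a]$ is a flat resolution of a flat $R$-module, so
$\hh_i(G^{\otimes n})[1/a]=0$ for $i\ge1$. Being finite over $P^{\otimes n}$, the
module $\hh_i(G^{\otimes n})$ is then killed by a power of $\fp$. Thus
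$\hh_i(F_{[n]})$ has finite length for all $i,n\ge1$. At each non-maximal prime of
$S$, therefore, $F_{[n-1]}$ resolves $M_{[n-1]}$, and $F_{[n]}$ computes
$\Tor^S(M_n,M_{[n-1]})$ and has no higher homology. This proves (ii).
\end{proof}

\section{Vanishing of Tor}
\label{sec:tor}

In this section $k$ is a field, $Q=k[[x_1,\dots,x_q]]$ has maximal ideal $\fm$, and
$S$ is the quotient of $Q$ by a regular sequence of length $c$.

When $c=1$ the ring $S$ is a \emph{hypersurface}; it is allowed to be regular.
Minimal free resolutions over $S$ are then eventually periodic of period two, with
constant Betti numbers; see \cite{Ei}. If $M$ and $N$ are finite $S$-modules and
$\Tor_i^S(M,N)$ has finite length for $i\gg0$, Hochster \cite{Ho} defines
\[
\theta(M,N)=\length\Tor^S_{2j}(M,N)-\length\Tor^S_{2j+1}(M,N)\quad\text{for }j\gg0\,.
\]

\begin{theorem}
\label{thm:tor}
Let $M$ and $N$ be non-zero finite $S$-modules such that $\Tor_i^S(M,N)$ has finite
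length for every $i\ge1$.
\begin{enumerate}[\quad\rm(1)]
\item If $c=1$ and $\depth(M\otimes_SN)\ge1$, then $\theta(M,N)\le0$. When equality
holds, one has $\Tor_i^S(M,N)=0$ for all $i\ge1$.
\item If $\depth(M\otimes_SN)\ge c+1$, then $\Tor_i^S(M,N)=0$ for all $i\ge1$.
\end{enumerate}
\end{theorem}

\begin{Notes}
The comparison of $\theta$ with a partial Euler characteristic over $Q$ goes back to
Lichtenbaum \cite{Li} and Hochster \cite{Ho}. Dao \cite{Da2} used it to show that a
pair of modules with $\theta=0$ is $\Tor$-rigid. Our proof of (1) adds a
quantitative form of the result of Huneke and Wiegand on Koszul homology that is
recalled in \cite[2.8]{AI}.

Statements close to (2), under hypotheses involving ranks or Serre's conditions,
are due to Huneke and Wiegand \cite{HW} for $c=1$ and to Dao \cite{Da1} in general;
see also \cite{CIPW2}. We need a version that allows $M$ and $N$ to be torsion.
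\end{Notes}

\begin{chunk}
\label{ch:diagonal}
\textbf{Reduction to the diagonal.}
Set $B=k[[\bsx,\bsx']]$ and $v_i=x_i-x_i'$ for $1\le i\le q$, so that
$B/\bsv B=Q$. Let $D$ be the completed tensor product of $M$ and $N$ over $k$; it is
a finite $B$-module. The completed tensor product of minimal $Q$-free resolutions of
$M$ and $N$ is a minimal $B$-free resolution $F$ of $D$; see \cite[V.B]{Se}. In
particular,
\[
F/\bsv F\simeq M\lotimes_QN\quad\text{and}\quad\hh_i(\bsv;D)\cong\Tor_i^Q(M,N)\,,
\]
where $\hh(\bsv;-)$ denotes Koszul homology.
\end{chunk}

The next lemma is a variant of Koszul rigidity, for local cohomology.

\begin{lemma}
\label{lem:gap}
If $\hh^0_\fm(M\lotimes_QN)=0$, then $\hh^i_\fm(M\lotimes_QN)=0$ for all $i\le0$.
\end{lemma}

\begin{proof}
Set $G=\Hom_B(F,B)$ and $G_{(j)}=G/(v_1,\dots,v_j)G$. By local duality over $Q$, the
Matlis dual of $\hh^i_\fm(M\lotimes_QN)$ is $\hh^{q-i}(G_{(q)})$. Thus
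$\hh^q(G_{(q)})=0$, and it suffices to prove $G^i=0$ for $i\ge q$.

Set $C=\Coker(G^q\to G^{q+1})$. There are exact sequences
\[
\hh^q(G_{(j-1)})\xrightarrow{v_j}\hh^q(G_{(j-1)})\to\hh^q(G_{(j)})\to
\hh^{q+1}(G_{(j-1)})\xrightarrow{v_j}\hh^{q+1}(G_{(j-1)})\,.
\]
Nakayama's Lemma and descending induction show that $\hh^q(G_{(j)})=0$ for
$0\le j\le q$, and that $v_j$ is injective on $\hh^{q+1}(G_{(j-1)})$. The quotient of
$C/(v_1,\dots,v_{j-1})C$ by this module embeds into $G_{(j-1)}^{q+2}$, so $v_j$ is
injective on $C/(v_1,\dots,v_{j-1})C$ as well. Hence $\hh^q(G)=0$ and
$\depth_BC\ge q$.

Let $\fb$ be the maximal ideal of $B$, and consider the complex
\[
Y\colon\quad0\lra C\lra G^{q+2}\lra G^{q+3}\lra\cdots
\]
with $C$ in degree $q+1$. Its terms have depth at least $q$, so $\hh^i_\fb(Y)=0$ for
$i\le2q$. For $j>q$ the module $\hh^j(Y)=\Ext^j_B(D,B)$ has dimension at most $2q-j$,
so $\hh^i_\fb(Y)=0$ for $i>2q$. Local duality over $B$ now shows that $Y$ is exact.
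We have proved $\Ext^i_B(D,B)=0$ for $i\ge q$. As $F$ is bounded and minimal, this
gives $G^i=0$ for $i\ge q$.
\end{proof}

\begin{proof}[Proof of Theorem~\emph{\ref{thm:tor}}]
Set $T_i=\Tor^S_i(M,N)$ and $T_i^Q=\Tor_i^Q(M,N)$.

\medskip

(1) We use the change of rings exact sequence
\[
\cdots\lra T_{i+1}\lra T_{i-1}\lra T_i^Q\lra T_i\lra T_{i-2}\lra\cdots
\]
The map $T_2\to T_0$ is zero, because $T_2$ has finite length and $T_0$ has positive
depth. So for $j\gg0$ there are exact sequences
\begin{gather*}
0\to T_0\to T_1^Q\to T_1\to0\,,\\
0\to T_{2j+1}\to T_{2j-1}\to T^Q_{2j}\to T_{2j}\to\cdots\to T_3\to T_1\to T_2^Q\to T_2\to0\,.
\end{gather*}
The modules in the second one have finite length, and counting lengths gives
\[
\chi:=\sum_{i\ge2}(-1)^i\length T_i^Q=\length T_1+\theta(M,N)\,.
\]

With the notation of \ref{ch:diagonal}, choose an exact sequence
$0\to Z\to B^b\to D\to0$, and let $V$ be the subring $k[[\bsv]]$ of $B$. One gets
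isomorphisms $\Tor_i^V(k,Z)\cong T_{i+1}^Q$ for $i\ge1$, and an exact sequence
\[
0\lra T_1^Q\lra Z/\bsv Z\lra Q^b\,.
\]
The $B$-module $Z$ is finite, hence $(\bsv)$-adically complete.
Lemma~\ref{lem:summand} provides a decomposition $Z=L\oplus E_J$ over $V$, where $L$
is finite and has no non-zero free summand. As a submodule of $B^b$, the $V$-module
$L$ is torsion-free. Set $W=L/\bsv L$. The rank of $L$ is the alternating sum of its
Betti numbers, so
\[
\rank_VL=\rank_kW-\chi\,.
\]

We claim that $W$ is a $B$-submodule of $Z/\bsv Z$. Indeed, multiplication by an
element of $B$, followed by the projection onto $E_J$, is a $V$-linear map
$L\to E_J$. None of its coordinates $L\to V$ is surjective, so its image lies in
$\bsv E_J$.

Having finite length, $W$ maps to zero in $Q^b$, so it lies in $T_1^Q$. For the same
reason it meets $T_0$ trivially, and hence embeds into $T_1$. Thus both summands on
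the right-hand side of the equality
\[
-\theta(M,N)=\rank_VL+(\length T_1-\rank_kW)
\]
are non-negative. This proves $\theta(M,N)\le0$.

If $\theta(M,N)=0$, then $L$ is torsion-free of rank zero. So $L=0$ and $W=0$, and
then $T_1=0$. Also $Z$ is flat over $V$, whence $T_i^Q=0$ for $i\ge2$. The long exact
sequence now gives $T_2=0$ and embeds $T_i$ into $T_{i-2}$ for $i\ge3$.

\medskip

(2) Suppose that $T_p\ne0$ for some $p\ge1$, and take $p$ least. Set
$C=M\lotimes_SN$. Since its higher homology has finite length,
$\hh^i_\fm(C)$ is isomorphic to $T_{-i}$ for $i<0$, and to $\hh^i_\fm(T_0)$ for
$i\ge0$. Hence
\[
\hh^{-p}_\fm(C)\ne0\quad\text{and}\quad\hh^i_\fm(C)=0\quad\text{for}\quad-p<i\le c\,.
\]
The complex $S\lotimes_QN$ has homology $N^{\binom cj}$ in degree $j$. Truncating it
and tensoring with $M$ over $S$, one gets an exact triangle
\[
C'\lra M\lotimes_QN\lra C\lra C'[1]
\]
in which $C'$ is an iterated extension of copies of $C[1],\dots,C[c]$. It follows
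that $\hh^i_\fm(C')=0$ for $-p\le i\le0$. Therefore $\hh^0_\fm(M\lotimes_QN)=0$ and
$\hh^{-p}_\fm(M\lotimes_QN)\ne0$, which contradicts Lemma~\ref{lem:gap}.
\end{proof}

\section{The sign of theta}
\label{sec:sign}

A local ring containing a field is a hypersurface if its completion is one. We call
it a \emph{cylinder} if it admits a flat local homomorphism, with artinian closed
fiber, to a ring of the form $l[[x_1,\dots,x_m,y]]/(f)$, where $l$ is a field and
$0\ne f\in l[[x_1,\dots,x_m]]$.

A hypersurface $S$ of dimension $h\ge1$ is said to be \emph{non-exceptional} if it
satisfies at least one of the following conditions:
\begin{enumerate}[\quad\rm(a)]
\item $S$ is regular, or $h=1$ and $\wh S$ is a domain.
\item $S$ is a cylinder.
\item $h$ is even.
\item $h=3$, or $S\supseteq\BQ$ and $h\equiv3\pmod4$.
\end{enumerate}

\begin{theorem}
\label{thm:sign}
Let $S$ be a complete non-exceptional hypersurface containing a field.

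If $M_1,M_2,\dots$ is a symmetric sequence of $S$-modules, then
$\theta(M_n,M_{[n-1]})\ge0$ holds for every $n\ge2$.
\end{theorem}

\begin{Notes}
For isolated singularities, Dao conjectured that $\theta$ vanishes when $h$ is even,
and Moore, Piepmeyer, Spiroff, and Walker \cite{MPSW} conjectured that
$(-1)^{(h+1)/2}\theta$ is positive semidefinite when $h$ is odd. The cases we use
are recalled in \ref{ch:known}; they carry the weight of the proof.

To apply them we deform the equation of $S$, together with the relevant matrix
factorizations, by a successive approximation of the kind familiar from finite
determinacy. The invariance of $\theta$ in families of isolated singularities is due
to Celikbas and Walker \cite{CW}.
\end{Notes}

\begin{chunk}
\label{ch:theta}
\textbf{Additivity.}
For $M\in\CM(S)$ the number $\theta(M,N)$ is defined for every finite module $N$. It
is additive on exact sequences in each variable, and it vanishes when $N$ is free or
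has finite length. It is symmetric on $\CM(S)$.

When $h\ge2$ the punctured spectrum of $S$ is connected, because $S$ is
Cohen--Macaulay. A module in $\CM(S)$ is then free of the same rank at all minimal
primes; this is its \emph{rank}. We are concerned with the formula
\begin{equation}
\label{eq:leibniz}
\theta(L,M\otimes_SN)=\rank N\cdot\theta(L,M)+\rank M\cdot\theta(L,N)\,.
\end{equation}
\end{chunk}

\begin{chunk}
\label{ch:known}
\textbf{Isolated singularities.}
Let $k$ be an algebraically closed field, $P$ a smooth $k$-domain of dimension $h+1$,
and $f\in P$ an element such that the morphism $f\colon\Spec P\to\mathbb A^1_k$ is
smooth away from a single closed point, at which $f$ vanishes. For finite
$P/(f)$-modules $M$ and $N$ the following hold.
\begin{enumerate}[\quad\rm(1)]
\item If $h$ is even, then $\theta(M,N)=0$. This is a theorem of Walker \cite{Wa};
over $\BC$ it was proved earlier, see \cite{BvS}.
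\item If $h$ is odd and $k\supseteq\BQ$, then $(-1)^{(h+1)/2}\theta(M,M)\ge0$. This is
a theorem of Brown and Walker \cite[\S1.4]{BW}.
\end{enumerate}
For finite modules $M$ and $N$ over a local hypersurface $S$ of dimension $h$ with an
isolated singularity, the following hold.
\begin{enumerate}[\quad\rm(1)]
\setcounter{enumi}{2}
\item If $h=3$, then $\theta(M,M)\ge0$; see Dao and Kurano \cite[1.2]{DK}.
\item If $\dim M+\dim N\le h$, then $\theta(M,N)=0$; see Brown, Miller, Thompson, and
Walker \cite{BMTW}, and \cite{Da2} for the equicharacteristic case.
\item If $S=\BC\{x_0,\dots,x_h\}/(f)$ and $h$ is odd, then $\theta(M,N)$ is the value
of the linking form on the Chern characters of $M$ and $N$ in the rational cohomology
of the link of $S$; see Buchweitz and van Straten \cite{BvS}.
\end{enumerate}
\end{chunk}

We say that $f\in k[[\bsx]]$ has an \emph{isolated critical point} if the ideal
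generated by its partial derivatives has finite colength.

\begin{lemma}
\label{lem:isolated}
Let $S=k[[\bsx]]/(f)$ have dimension $h\ge2$, with $k$ algebraically closed and $f$
having an isolated critical point. Let $L,M,N$ be maximal Cohen--Macaulay
$S$-modules.

In case {\rm(c)} one has $\theta(M,N)=0$. In case {\rm(d)} one has $\theta(M,M)\ge0$,
and \eqref{eq:leibniz} holds.
\end{lemma}

\begin{proof}
We may assume that $S$ is singular. Its singularity is isolated, so $L,M,N$ are
locally free on the punctured spectrum. By finite determinacy \cite{BGM}, we may
change coordinates and assume that $f$ is a polynomial. By Elkik
\cite[Th\'eor\`eme~3]{El}, the three modules are extended from the henselization of
$k[\bsx]/(f)$ at the origin. Hence they are extended from $P/(f)$, for some \'etale
neighborhood $\Spec P$ of the origin in which $f$ has no other critical point. The
assertions other than \eqref{eq:leibniz} now follow from \ref{ch:known}(1)--(3).

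Set $r=\rank M$ and $r'=\rank N$. Formula \eqref{eq:leibniz} says that $\theta(L,-)$
vanishes on the element
\[
\alpha=[M\otimes_SN]-r'[M]-r[N]+rr'[S]
\]
of the Grothendieck group of finite $S$-modules.

Assume $h=3$. The ring $S$ is a normal domain, and $\alpha$ has rank zero and trivial
determinant. So $\alpha$ is a combination of classes of modules of dimension at most
$1$; see \cite[VII, \S4]{Bo}. The class of $L$ is the sum of a multiple of $[S]$ and
the class of a module of dimension at most $2$. Apply \ref{ch:known}(4).

Assume $k\supseteq\BQ$ and $h\ge3$ is odd. The data are defined over a countable
algebraically closed subfield of $k$, which embeds into $\BC$, and extension of the
coefficient field affects neither $\theta$ nor ranks. So we may assume $k=\BC$, and
then, by the first paragraph, replace $S$ with $\BC\{\bsx\}/(f)$. The link is a closed
oriented manifold of dimension $2h-1$ and is $(h-2)$-connected; see \cite[5.2]{Mi}.
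Its even rational cohomology is thus concentrated in degrees $0$ and $h-1$, and hence
\[
\operatorname{ch}(\alpha)=(\operatorname{ch}(M)-r)(\operatorname{ch}(N)-r')=0\,.
\]
Apply \ref{ch:known}(5).
\end{proof}

\begin{lemma}
\label{lem:deform}
Let $S=k[[x_1,\dots,x_q]]/(f)$ have dimension $q-1\ge2$, and let $\mathcal X$ be a
finite set of maximal Cohen--Macaulay modules in $\CM(S)$.

There exist an algebraically closed field $k'\supseteq k$, a non-unit
$f'\in k'[[x_1,\dots,x_q]]$ with an isolated critical point, and for each
$M\in\mathcal X$ a maximal Cohen--Macaulay module $M'$ over $S'=k'[[\bsx]]/(f')$, such
that for all $L,M,N\in\mathcal X$ one has
\begin{gather*}
\rank M'=\rank M\,,\qquad\theta(L',M')=\theta(L,M)\,,\\
\theta(L',M'\otimes_{S'}N')=\theta(L,M\otimes_SN)\,.
\end{gather*}
\end{lemma}

\begin{proof}
Set $Q=k[[\bsx]]$ and $\fm=(\bsx)$. By \cite{Ei}, each $M\in\mathcal X$ is given by a
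matrix factorization: a finite free $\BZ/2$-graded $Q$-module $E$ with an odd
endomorphism $\delta$, such that $\delta^2=f$ and $M=\Coker(\delta\colon E_1\to E_0)$.

The graded commutator $\partial=[\delta,-]$ turns $H=\End_Q(E)$ into a complex. Its
homology has finite length, as $M$ is locally free on the punctured spectrum. By the
Artin--Rees Lemma there is an integer $a\ge1$, which we choose to work for all
$M\in\mathcal X$, such that every cycle in $\fm^{2a}H$ lies in $\partial(\fm^aH)$. Pick
an integer $e\ge2a$ that is invertible in $k$, and set
\[
V=k[[s_1,\dots,s_q]]\,,\quad\wt Q=V[[\bsx]]\,,\quad
\wt f=f+\sum_{i=1}^qs_ix_i^e\,,\quad\wt S=\wt Q/(\wt f)\,.
\]

\medskip

\emph{Deformation of the modules.}
We construct $\wt\delta=\delta+\sum_{\alpha\ne0}\bss^\alpha\delta_\alpha$, with odd
elements $\delta_\alpha\in\fm^aH$, such that $\wt\delta^2=\wt f$. Suppose that the sum
$\delta'$ of the terms of degree less than $m$ in $\bss$ has been found, and that
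$(\delta')^2\equiv\wt f$ modulo $(\bss)^m$. For $|\alpha|=m$, let $w_\alpha$ be the
coefficient of $\bss^\alpha$ in $\wt f-(\delta')^2$. It equals some $x_i^e$ if $m=1$,
and is minus a sum of products $\delta_\beta\delta_\gamma$ with $\beta,\gamma\ne0$
otherwise. In both cases it is even and lies in $\fm^{2a}H$. It is a cycle, because
$\delta'$ commutes with $\wt f-(\delta')^2$. So we can choose
$\delta_\alpha\in\fm^aH$ with $\partial(\delta_\alpha)=w_\alpha$, and continue.

The pair $(E\otimes_Q\wt Q,\wt\delta)$ is a matrix factorization of $\wt f$. Let
$\wt M$ be the corresponding $\wt S$-module and $X_M$ the corresponding $2$-periodic
complex of free $\wt S$-modules. Differentiating the equality $\wt\delta^2=\wt f$ with
respect to $s_i$ shows that multiplication by $x_i^e$ on $X_M$ is null-homotopic. In
particular, $\wt M$ is locally free on the open set $U\subseteq\Spec\wt S$ of primes
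not containing $(\bsx)$. The complement of $U$ has codimension $q-1\ge2$ and $\wt S$ is
local and Cohen--Macaulay, so $U$ is connected.

\medskip

\emph{The generic fiber.}
Let $k'$ be an algebraic closure of the field of fractions of $V$. The inclusion
$\wt Q\to k'[[\bsx]]$ factors through $\wt Q_{(\bsx)}$, and it is flat by
\cite[23.1]{Ma}. Let $f'$ be the image of $\wt f$, and set
$M'=\wt M\otimes_{\wt S}S'$. The punctured spectra of $S$ and $S'$ both map into $U$, so
$\rank M'=\rank M$.

Let $\mathfrak P$ be a prime ideal of $\wt Q$ containing all the elements
\[
g_j=\partial\wt f/\partial x_j=\partial f/\partial x_j+es_jx_j^{e-1}\,,
\]
and set $I=\{i\mid x_i\in\mathfrak P\}$. The Jacobian matrix of the $q$ elements
$\{x_i\}_{i\in I}\cup\{g_j\}_{j\notin I}$ of $\mathfrak P$, with respect to the
variables $\{x_i\}_{i\in I}\cup\{s_j\}_{j\notin I}$, is triangular with diagonal
entries outside $\mathfrak P$. These elements therefore belong to a regular system of
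parameters of $\wt Q_{\mathfrak P}$, and $\height\mathfrak P\ge q$. So no such prime
is properly contained in $(\bsx)$. It follows that $f'$ has an isolated critical point.

\medskip

\emph{Comparison of the pairings.}
Let $Y$ be either $\wt M$ or $\wt M\otimes_{\wt S}\wt N$, and set
$X=X_L\otimes_{\wt S}Y$. The homology of $X$ is killed by $x_1^e,\dots,x_q^e$, so it is
finite over $V$, and flat base change gives
\[
\theta(L',Y\otimes_{\wt S}S')=\rank_V\hh_0(X)-\rank_V\hh_1(X)\,.
\]
Let $K$ be the Koszul complex on $\bss$ over $\wt S$. We compute in two ways the
difference of the lengths of the even and the odd homology of the $2$-periodic complex
$K\otimes_{\wt S}X$. Filtering by the degree in $K$ one gets
\[
\sum_i(-1)^i\big(\length\hh_i(\bss;\hh_0(X))-\length\hh_i(\bss;\hh_1(X))\big)\,,
\]
which equals $\rank_V\hh_0(X)-\rank_V\hh_1(X)$. Filtering by the truncations of
$K\otimes_{\wt S}Y$ one gets $\sum_i(-1)^i\theta(L,\hh_i(\bss;Y))$. The sequence $\bss$
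is $\wt S$-regular and $Y$ is locally free on $U$, so $\hh_i(\bss;Y)$ has finite length
for $i\ge1$. The last sum thus reduces to $\theta(L,Y/\bss Y)$. As $Y/\bss Y$ is $M$ or
$M\otimes_SN$, respectively, the proof is complete.
\end{proof}

\begin{lemma}
\label{lem:cylinder}
If $S$ is a cylinder, then $\theta(M,N)=0$ for all $M,N\in\CM(S)$.
\end{lemma}

\begin{proof}
A flat local homomorphism with artinian closed fiber preserves the class $\CM$ and
multiplies $\theta$ by the length of that fiber. So we may assume
$S=l[[\bsx,y]]/(f)$ with $f\in l[[\bsx]]$.

Set $\wt S=S[[s]]$ and $\wt N=N\otimes_S\wt S$. Let $\wt M$ be the base change of $M$
along the flat homomorphism $S\to\wt S$ that fixes $l[[\bsx]]$ and sends $y$ to $y+s$.
For $i\gg0$ the module $\Tor_i^{\wt S}(\wt M,\wt N)$ is supported on primes containing
both $(\bsx,y+s)$ and $(\bsx,y)$, so it has finite length. The element $s$ is regular
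on $\wt S$ and on $\wt M$, so $\Tor^{\wt S}_i(\wt M,N)\cong\Tor^S_i(M,N)$. The exact
sequence $0\to\wt N\xrightarrow{s}\wt N\to N\to0$ now gives
$\theta(M,N)=\theta(\wt M,\wt N)-\theta(\wt M,\wt N)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\emph{\ref{thm:sign}}]
In cases (a), (b), and (c) the pairing $\theta$ vanishes on $\CM(S)$. For (a), the
Grothendieck group of $S$ is generated by the classes of $S$ and of its residue field.
For (b), use Lemma~\ref{lem:cylinder}. For (c), replace the two modules by high even
syzygies and use Lemmas \ref{lem:deform} and \ref{lem:isolated}.

Assume (d). The same reduction gives $\theta(M,M)\ge0$ for all $M\in\CM(S)$. The two
lemmas also give \eqref{eq:leibniz} for maximal Cohen--Macaulay modules in $\CM(S)$.
We claim that \eqref{eq:leibniz} holds for all $L,M,N\in\CM(S)$ such that
$\Tor_i^S(M,N)$ has finite length for $i\ge1$.

Indeed, $L$ may be replaced by a high even syzygy. Let $M^\circ$ and $N^\circ$ be high
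even syzygies of $M$ and $N$. In the Grothendieck group of $S$ modulo the classes of
modules of finite length one has $[M]=[M^\circ]+a[S]$ and $[N]=[N^\circ]+b[S]$, where
$a=\rank M-\rank M^\circ$ and $b=\rank N-\rank N^\circ$. The alternating sum of the
classes of the $\Tor$ modules is defined in this group and is biadditive on $\CM(S)$,
so
\[
[M\otimes_SN]=[M^\circ\otimes_SN^\circ]+b[M^\circ]+a[N^\circ]+ab[S]\,.
\]
Applying $\theta(L,-)$, and \eqref{eq:leibniz} for $M^\circ$ and $N^\circ$, proves the
claim.

By symmetry of the sequence, the numbers
\[
r=\rank M_i\,,\qquad u=\theta(M_i,M_i)\,,\qquad w=\theta(M_i,M_j)\quad\text{for }i\ne j
\]
do not depend on the indices. For every $m\ge1$ one has
\[
0\le\theta(M_1\oplus\cdots\oplus M_m,\,M_1\oplus\cdots\oplus M_m)=mu+m(m-1)w\,,
\]
and this forces $w\ge0$. For $2\le j<n$ the claim yields
\[
\theta(M_n,M_{[j]})=r^{j-1}w+r\,\theta(M_n,M_{[j-1]})\,.
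\]
Since $\theta(M_n,M_{[1]})=w$, induction on $j$ gives $\theta(M_n,M_{[n-1]})\ge0$.
\end{proof}

\section{Flatness}
\label{sec:flatness}

For a local ring $S$, let $\codim S$ denote the difference between its embedding
dimension and its dimension. The following result contains the Main Theorem.

\begin{theorem}
\label{thm:flat}
Let $R$ be a reduced noetherian ring that contains a field and whose local rings are
complete intersections. For each non-minimal prime $\fp$ set
\[
e(\fp)=\begin{cases}
1&\text{if $R_\fp$ is a non-exceptional hypersurface;}\\
\codim R_\fp+1&\text{otherwise.}
\end{cases}
\]

If $M$ is an $R$-module essentially of finite type, and for some
$d\ge\max\{2,\dim R\}$ one has $\depth_{R_\fp}(M^{\otimes d})_\fp\ge e(\fp)$ for all
non-minimal primes $\fp$, then $M$ is flat.
\end{theorem}

\begin{Notes}
Once the higher $\Tor$ modules are known to vanish, we count depths as in \cite{Au}
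and \cite{AI}. The tool is the depth formula of Huneke and Wiegand \cite[2.5]{HW}: if
$M$ and $N$ are non-zero finite modules over a local complete intersection $S$, and
$\Tor_i^S(M,N)=0$ for $i\ge1$, then
\[
\depth M+\depth N=\dim S+\depth(M\otimes_SN)\,.
\]
Over a singular ring the count shows only that the factors are maximal
Cohen--Macaulay. Freeness comes from the growth of Betti numbers.

For flat $M$ the depth in the theorem is at least $\height\fp$. So the condition is
also necessary when $\height\fp\ge e(\fp)$ for all non-minimal $\fp$, as happens for
normal rings with hypersurface singularities.
\end{Notes}

Recall that $K\to R$ is \emph{essentially smooth} if it is flat, is essentially of
finite type, and has geometrically regular fibers.

\begin{lemma}
\label{lem:ascent}
Let $(K,\fq,k)$ be a local hypersurface containing a field.
\begin{enumerate}[\quad\rm(1)]
\item If $K$ is non-exceptional, then so is the completion $S$ of $K(\bst)$.
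\item If $K\to R$ is an essentially smooth local homomorphism, then $R$ is a
hypersurface. If moreover $\dim R>\dim K$, then $R$ is a cylinder.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ring $S$ is a hypersurface of the same dimension and characteristic as $K$,
and it is regular if $K$ is. A homomorphism $K\to l[[\bsx,y]]/(f)$ that exhibits $K$ as
a cylinder induces one, $S\to l(\bst)[[\bsx,y]]/(f)$, that does the same for $S$.

Finally, let $\wh K$ be a domain of dimension one. Its normalization $V$ is a discrete
valuation ring, finite over $\wh K$; let $l$ be the residue field of $V$. The ring
$V\otimes_{\wh K}S$ is finite over $S$ and flat over $V$, and its closed fiber
$l\otimes_kk(\bst)$ is a field. So it is a discrete valuation ring. It contains $S$, by
flatness, and hence $S$ is a domain.

(2) The ring $R$ is Cohen--Macaulay with $\codim R\le\codim K\le1$, so it is a
hypersurface. Write $\wh K=k[[\bsx]]/(f)$ and set $K'=\overline k[[\bsx]]/(f)$, where
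$\overline k$ is an algebraic closure of $k$. Localize the noetherian ring
$R\otimes_KK'$ at a prime lying over the maximal ideal of $R$, and let $R'$ be the
completion. The homomorphism $R\to R'$ is flat and local, and its closed fiber is
artinian because $\overline k$ is algebraic over $k$.

The homomorphism $K'\to R'$ is flat and local, and its closed fiber is regular of
dimension $m=\dim R-\dim K$. As $\overline k$ is perfect, $R'$ has a coefficient field
$l\supseteq\overline k$; see \cite[28.3]{Ma}. Lifting a regular system of parameters of
that fiber, one gets a surjection $l[[\bsx,y_1,\dots,y_m]]/(f)\to R'$ of $K'$-algebras
that is bijective on closed fibers. It is bijective, by the flatness of $R'$ over $K'$
and Nakayama's Lemma. So $R$ is a cylinder when $m\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\emph{\ref{thm:flat}}]
Suppose that $M$ is not flat, and let $\fp$, $S$, and $M_1,M_2,\dots$ be given by
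Theorem~\ref{thm:finite}. Since $M_1$ is not free, $S$ is not a field. As $R$ is
reduced, $\fp$ is not minimal. The ring $S$ is a complete intersection of dimension
$h=\height\fp\le d$ and codimension $c=\codim R_\fp$, and one has
$\depth M_{[d]}\ge e(\fp)$.

Assume $\depth M_{[n]}\ge e(\fp)$ for some $n$ with $2\le n\le d$. We claim that
\[
\Tor_i^S(M_n,M_{[n-1]})=0\quad\text{for all }i\ge1\,.
\]
If $R_\fp$ is a non-exceptional hypersurface, then so is $S$, by
Lemma~\ref{lem:ascent}(1). Theorem~\ref{thm:sign} gives $\theta(M_n,M_{[n-1]})\ge0$, so
the claim follows from Theorem~\ref{thm:tor}(1). Otherwise $e(\fp)=c+1$, and it follows
from Theorem~\ref{thm:tor}(2).

The depth formula now gives
\[
h-\depth M_{[n]}=(h-\depth M_n)+(h-\depth M_{[n-1]})\,.
\]
In particular $\depth M_{[n-1]}\ge\depth M_{[n]}\ge e(\fp)$. By descending induction,
both displayed formulas hold for $n=2,\dots,d$. All the $M_n$ have the same depth, so
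\[
d\,(h-\depth M_1)=h-\depth M_{[d]}<h\le d\,.
\]
Thus each $M_n$ is maximal Cohen--Macaulay. Not being free, it has infinite projective
dimension, so all of its Betti numbers are positive.

By the vanishing of $\Tor$, the tensor product of minimal free resolutions of
$M_1,\dots,M_d$ is a minimal free resolution of $M_{[d]}$. Hence the $j$th Betti number
of $M_{[d]}$ is at least $\binom{j+d-1}{d-1}$. On the other hand, Betti numbers of finite
$S$-modules are $O(j^{c-1})$; see \cite[\S7]{Ei}. It follows that $d\le c$.

This is impossible. When $R_\fp$ is a hypersurface one has $c\le1<d$, and otherwise one
has $c<e(\fp)\le\depth M_{[d]}\le h\le d$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Tensor powers of flat modules are flat, hence torsion-free. Conversely, assume that
$M^{\otimes d}$ is torsion-free. The ring $R$ is normal, by \cite[23.9]{Ma}. If $d=1$,
then $R$ is a product of Dedekind domains and fields, and $M$ is flat; so let $d\ge2$.

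Let $\fp$ be a non-minimal prime of $R$ and $\fq$ its contraction to $K$. Since $\fp$
contains a non-zero-divisor, $(M^{\otimes d})_\fp$ has positive depth. By
Lemma~\ref{lem:ascent}(2) the ring $R_\fp$ is a hypersurface, and it is a cylinder
unless $\height\fp=\height\fq$. It is regular if $K_\fq$ is. In the remaining case $\fq$
is singular and $\height\fp=\height\fq$. This number is at least $2$, by normality, and
then the hypothesis on heights shows that $R_\fp$ satisfies (c) or (d). So $e(\fp)=1$
in all cases, and Theorem~\ref{thm:flat} applies.
\end{proof}

The next criterion involves no condition on heights. For smooth $R$ the module of
differentials is projective, and one recovers the test in \cite{AI}.

\begin{corollary}
\label{cor:omega}
Let $R$ be a normal domain, essentially of finite type over a perfect field $k$, whose
local rings are hypersurfaces, and let $d\ge\max\{2,\dim R\}$.

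An $R$-module $M$ essentially of finite type is flat if and only if
$\Omega_{R/k}\otimes_RM^{\otimes d}$ is torsion-free.
\end{corollary}

\begin{proof}
Fix a prime $\fp\ne0$, and set $S=R_\fp$ and $\Omega=\Omega_{S/k}$. If $S$ is regular,
then $\Omega$ is free of positive rank. If not, write $S=P/(f)$, with $P$ local and
essentially smooth over $k$, and $f$ in the square of the maximal ideal. Since $R$ is
generically smooth over $k$, the differential of $f$ gives an exact sequence
\[
0\lra S\xrightarrow{\ a\ }S^n\lra\Omega\lra0
\]
in which $n\ge2$ and the entries of $a$ are non-units, not all zero. As $\dim S\ge2$, the
module $\Omega$ has positive depth. Thus $\Omega_{R/k}$ is torsion-free, and so is its
tensor product with any flat module.

For the converse set $N=(M^{\otimes d})_\fp$, and assume that $\Omega\otimes_SN$ is
torsion-free. When $S$ is regular this gives $\depth N\ge1$. In view of
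Theorem~\ref{thm:flat}, it remains to prove $\depth N\ge2$ when $S$ is singular.

Let $N_0$ be the torsion submodule of $N$. The image of $N_0^n$ in $\Omega\otimes_SN$ is
zero, so each element of $N_0^n$ has the form $a\otimes z$ with $z\in N$. Here
$z\in N_0$, because $a\ne0$. Thus $N_0$ maps onto $N_0^n$. These are finite modules over
a noetherian $S$-algebra, over which the map is linear, so $N_0=0$. The sequence
\[
0\lra N\lra N^n\lra\Omega\otimes_SN\lra0
\]
is therefore exact. Let $l$ be the residue field of $S$. The map $N\to N^n$ induces zero
on $\Ext^1_S(l,-)$, so $\Ext^1_S(l,N)$ is a quotient of $\Hom_S(l,\Omega\otimes_SN)=0$.
Also $\Hom_S(l,N)=0$, because $N_0=0$.
\end{proof}

\section{Sharpness}
\label{sec:sharp}

We close by examining the hypotheses. Auslander's example \cite{Au} shows that the
exponent cannot be lowered, over singular rings just as over regular ones.

\begin{example}
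Let $R$ be a Cohen--Macaulay local domain of dimension $h\ge2$, and let $M$ be the
cokernel of the map $R\to R^h$ given by a system of parameters. This module is not free,
but is locally free on the punctured spectrum. By the acyclicity lemma, the $(h-1)$st
tensor power of its resolution is a resolution of $M^{\otimes(h-1)}$. That module thus
has positive depth, and so is torsion-free.
\end{example}

In the Main Theorem, hypersurfaces cannot be replaced by Cohen--Macaulay rings of
codimension two.

\begin{example}
Let $P=k[s,t]$ have the standard grading, and let $N$ be the cokernel of the map
$P(-2)\to P^3$ given by $(s^2,st,t^2)$. The module $N\otimes_PN$ is locally free away
from the origin and has a free resolution
\[
0\lra P(-4)\lra P(-2)^6\lra P^9\,.
\]
Hence $\Ext^2_P(N\otimes_PN,P(-2))\cong(P/(s,t)^2)(2)$. By local duality, the torsion
submodule of $N\otimes_PN$ is concentrated in degrees $1$ and $2$.

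Set $R=\bigoplus_iP_{3i}$ and $M=\bigoplus_iN_{3i}$. The ring $R$, the cone over the
twisted cubic, is normal of dimension $2$ and embedding dimension $4$. Comparing
presentations, one gets $M\otimes_RM\cong\bigoplus_i(N\otimes_PN)_{3i}$, which is
torsion-free. However, $M$ has rank two and needs three generators at the vertex, so it
is not flat.
\end{example}

\begin{remark}
At primes of height one, Theorem~\ref{thm:flat} does need more than torsion-freeness:
over $R=k[[x,y]]/(xy)$ the module $M=R/(x)$ is torsion-free, is not flat, and is equal
to all of its tensor powers. Here $\theta(M,M)=-1$.

In dimension five one also has $\theta(M,M)=-1$, for the module $M=S/(x_1,x_2,x_3)$ over
$S=k[[\bsx,\boldsymbol y]]/(x_1y_1+x_2y_2+x_3y_3)$. So the positivity on which
Section~\ref{sec:sign} rests is false there. We know of no counterexample to the
conclusion of the Main Theorem over a normal hypersurface of any dimension, but a proof
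in the remaining cases would require a different argument.
\end{remark}

\end{document}
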